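\documentclass[12pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}

\newcommand{\stopthm}{\hfill$\square$\medskip}
\newcommand{\pa}{\partial}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hol}{\operatorname{Hol}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\gt}{\widetilde{g}}
\newcommand{\Rt}{\widetilde{R}}
\newcommand{\nt}{\widetilde{\nabla}}
\newcommand{\Dt}{\widetilde{\Delta}}
\newcommand{\ct}{\widetilde{\chi}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cGt}{\widetilde{\mathcal{G}}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fs}{\mathfrak{s}}

\theoremstyle{plain}
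\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\title[Parallel Tractor Extension]{Parallel Tractor Extension via the
Bochner Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}\label{intro}

Nurowski discovered in \cite{N} that a generic 2-plane field $\cD$ on a
5-manifold $M$ determines a conformal structure of signature $(2,3)$.
(Generic means that the brackets of length at most three of sections of
$\cD$ span $TM$.) For real-analytic $\cD$, the Fefferman-Graham
construction \cite{FG} turns this structure into a Ricci-flat metric $\gt$
of signature $(3,4)$, its ambient metric. Leistner-Nurowski \cite{LN} found
explicit examples in which the holonomy of $\gt$ is the split real form
$G_2$, and Graham-Willse \cite{GW} showed that this is the typical
behavior. Their work rests on a theorem, valid in every dimension and
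signature, which extends parallel tractors to the ambient space. In this
paper we derive that extension theorem from a single application of the
Bochner formula. We also give short proofs of their two theorems about
$G_2$, which we state first.

In these two theorems, $M$ is a connected, oriented, real-analytic
5-manifold, $\cD$ is a real-analytic generic 2-plane field on $M$, and
$\gt$ is a real-analytic ambient metric for Nurowski's conformal structure,
on a sufficiently small connected domain.

\begin{theorem}[\cite{GW}, Theorem 1.1]\label{contained}
The holonomy group of $\gt$ is a subgroup of $G_2$.
\end{theorem}

The criterion for equality involves two curvature quantities. The Weyl and
Cotton tensors of a metric in the conformal class define a map
$$
L_x:T_xM\oplus\R\rightarrow\otimes^3T_x^*M,\qquad
L_x(v,\lambda)=W_{ijkl}v^i+C_{jkl}\lambda,
$$
whose rank is conformally invariant. The other quantity is Cartan's quartic
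$A\in\Gamma(S^4\cD^*)$. Call $A_y$ 2-nondegenerate if
$A(\cdot,\cdot,X,X)\neq 0$ for every nonzero $X\in\cD_y$.

\begin{theorem}\label{equal}
If $\rank L_x\geq 5$ for some $x\in M$ and $A_y$ is 2-nondegenerate for
some $y\in M$, then $\Hol(\gt)=G_2$.
\end{theorem}

This contains Theorem 1.2 of \cite{GW}, which makes the stronger
assumptions that $\rank L_x=6$ and that $A(\cdot,X,X,X)\neq 0$ for every
nonzero $X\in\cD_y$. The proof there uses Berger's list and the analysis of
reducible ambient holonomy in \cite{LN}. Ours replaces both by elementary
facts about $\mathfrak{sl}(2,\R)$. A related criterion, for quartics with
four distinct roots, is Proposition 18 of \cite{SW}.

We turn to the main theorem. Let $\cT$ be the standard tractor bundle of a
conformal manifold $(M,c)$. A section of $\otimes^r\cT^*$ is a homogeneous
ambient tensor defined only along a hypersurface $\cG=\{\rho=0\}$ of the
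ambient space, and it is parallel when its covariant derivatives tangent to
$\cG$ vanish. An ambient extension of it is an extension off $\cG$ with the
same homogeneity.

\begin{theorem}[\cite{GW}, Theorem 1.4]\label{main}
Suppose that $\gt$ is an ambient metric for a conformal manifold $(M,c)$ of
any signature and of dimension $n\geq 3$, and that $r\geq 1$. Every parallel
$\chi\in\Gamma(\otimes^r\cT^*)$ admits an ambient extension $\ct$ for which
\begin{itemize}
\item $\nt\ct=O(\rho^\infty)$ when $n$ is odd,
\item $\nt\ct=O(\rho^{n/2-1})$ when $n$ is even.
\end{itemize}
When $n$ is odd and $(M,c)$ and $\gt$ are real-analytic, $\ct$ can be chosen
real-analytic and parallel near $\cG$.
\end{theorem}

We know of three earlier approaches for general $r$. The original proof
puts $\gt$ in normal form and shows inductively that the iterated
derivatives $\nt^k\ct$ vanish on $\cG$. It separates their components into
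cases, using the Christoffel symbols and identities for higher derivatives
of curvature. \v{C}ap-Gover-Graham-Hammerl \cite{CGGH} proved that the
infinitesimal conformal and ambient holonomies agree, by expressing the
iterated derivatives of ambient curvature in tractor terms. The shortest
approach, and the closest to ours, is the recent one of Hammerl
(\cite{H1}, Proposition 2.1). He puts $\gt$ in normal form, chooses a frame
in which the connection along $\cG$ takes values in its holonomy algebra,
and writes out in coordinates the Yang-Mills equation satisfied by $\nt$.
This gives a nonlinear recursion for the Taylor coefficients of the
connection, which stay in the holonomy algebra below the critical order.
His argument is formulated for metrics which are Ricci-flat to infinite
order, so it would have to be truncated to cover even $n$ with nonzero
obstruction tensor. Both \cite{CGGH} and \cite{H1} obtain information about
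holonomy which goes beyond Theorem~\ref{main}.

The proof given here needs no normal form, frame, holonomy algebra, or
expansion of the metric or connection. It considers only the tensor
$\om=\nt\ct$, for which the Bochner formula is a linear equation. If $\om$
vanishes to order $k$, the leading term of this equation shows that it
vanishes to order $k+1$, unless $2k=n-2$. Odd and even $n$ are treated
together.

The ingredients have the following sources. We define $\ct$ by parallel
transport as in \cite{GW}. The Ricci condition enters through the
divergence of the curvature, as it does in all three approaches above. The
formula for the Laplacian of a power of the defining function times a
homogeneous tensor goes back to \cite{GJMS}; see \cite{BG} for differential
forms. It underlies Gover's proof \cite{Go} of the case $r=1$ by harmonic
extension. Deriving a wave equation for a quantity in order to show that it
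vanishes is a familiar method for Killing fields in relativity \cite{M}.
What lets these ingredients combine so briefly is that $\om$ annihilates
the dilation field. Its divergence therefore vanishes to the same order as
$\om$, and there is no need for $\ct$ to be harmonic.

In \S\ref{ambtrac} we recall the definitions. Theorem~\ref{main} is proved
in \S\ref{parext}, using only these definitions and the Ricci and Bianchi
identities. In \S\ref{holonomy} we state the facts we need about Cartan's
connection and prove Theorems~\ref{contained} and \ref{equal}.

\section{Ambient Metrics and Parallel Tractors}\label{ambtrac}

Our conventions agree with those of \cite{GW}; see \cite{FG} and \cite{CG}
for further background.

Let $\pi:\cG\rightarrow M$ be the ray bundle whose sections are the metrics
in $c$. It carries the dilations $\delta_s(x,g_x)=(x,s^2g_x)$, $s>0$, and
the tautological tensor $\mathbf{g}_0$, equal to $\pi^*g_x$ at $(x,g_x)$.
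Identify $\cG$ with the hypersurface $\{\rho=0\}$ in $\cG\times\R$, where
$\rho$ is the coordinate on $\R$. The dilations act on the first factor,
and $T$ denotes their generator. We write $O(\rho^k)$ for $\rho^k$ times a
smooth tensor, and $O(\rho^\infty)$ for a tensor which is $O(\rho^k)$ for
all $k$. Put
$$
m=\infty\quad\text{for $n$ odd},\qquad\qquad m=n/2-1\quad\text{for $n$ even}.
$$
An ambient metric is a pseudo-Riemannian metric $\gt$ on a
dilation-invariant neighborhood $\cGt$ of $\cG$, with Levi-Civita connection
$\nt$, which satisfies
$$
\delta_s^*\gt=s^2\gt,\qquad \gt|_{T\cG}=\mathbf{g}_0,\qquad
\nt T=Id,\qquad \Ric(\gt)=O(\rho^m).
$$
(For $n$ even the usual definition also restricts the leading coefficient
of $\Ric(\gt)$. We will not use that condition.) Capital letters are
abstract indices on $\cGt$, and $\Dt=\nt^B\nt_B$.

Set $Q=\gt(T,T)$. Since $\nt T=Id$ and $\dim\cGt=n+2$, we have for $k\geq1$
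\begin{equation}\label{Q}
\nt_AQ=2T_A,\qquad TQ=2Q,\qquad \Dt Q^k=2k(n+2k)Q^{k-1}.
\end{equation}
On $\cG$ we have $Q=\mathbf{g}_0(T,T)=0$, while $dQ\neq 0$ because $T\neq0$.
So $Q/\rho$ is smooth and nonzero near $\cG$, and $T_A$ annihilates $T\cG$.
The equation $\nt T=Id$ also shows that the Lie derivative of a covariant
tensor $S$ of rank $l$ is $\mathcal{L}_TS=\nt_TS+lS$. Thus
\begin{equation}\label{euler}
\delta_s^*S=s^rS\ \text{ for all $s$}\qquad\Longrightarrow\qquad
\nt_TS=(r-l)S.
\end{equation}

Following \cite{CG} and \cite{GW}, a section of $\otimes^r\cT^*$ is a section
$\chi$ of $\otimes^rT^*\cGt|_{\cG}$ with $\delta_s^*\chi=s^r\chi$, and the
tractor connection $\nabla$ is given by $\nt$ in directions tangent to
$\cG$. So $\chi$ is parallel if and only if $\nt_V\chi=0$ for all
$V\in T\cG$. An ambient extension of $\chi$ is a tensor $\ct$ on $\cGt$ with
$\ct|_\cG=\chi$ and $\delta_s^*\ct=s^r\ct$.

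\section{The Extension Theorem}\label{parext}

We begin with the Bochner formula, which holds for any metric. Let
$\cR_{AB}=[\nt_A,\nt_B]$ be the curvature of the bundle $\otimes^rT^*\cGt$,
whose indices we suppress.

\begin{lemma}\label{bochner}
If $\ct\in\Gamma(\otimes^rT^*\cGt)$ and $\om_A=\nt_A\ct$, then
\begin{equation}\label{B}
\Dt\om_A-\nt_A\nt^B\om_B
=2\cR_{BA}\om^B+\Ric_{AB}\om^B+(\nt^B\cR_{BA})\ct.
\end{equation}
If $\Ric(\gt)=O(\rho^{k+1})$, the last term is $O(\rho^k)$.
\end{lemma}
\begin{proof}
Apply $\nt^B$ to $\nt_B\om_A-\nt_A\om_B=\cR_{BA}\ct$ and use the Ricci
identity $[\nt_B,\nt_A]\om^B=\cR_{BA}\om^B+\Ric_{AB}\om^B$. The second
assertion follows from the contracted Bianchi identity
$\nt^B\Rt_{BAIJ}=\nt_I\Ric_{JA}-\nt_J\Ric_{IA}$ for the Riemann tensor $\Rt$.
\end{proof}

\medskip
\noindent
{\it Proof of Theorem~\ref{main}.}
Shrink $\cGt$ so that $Q/\rho$ has no zeros and each line $\{z\}\times\R$
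meets $\cGt$ in an interval. (A dilation-invariant cutoff at the end
recovers the original domain.) Let $\ct$ be the parallel transport of $\chi$
along these lines. The dilations preserve $\nt$ and permute the lines, so
$\ct$ is an ambient extension. By construction and by \eqref{euler},
$\om=\nt\ct$ satisfies
$$
\om(\pa_\rho)=0,\qquad \om(T)=0,\qquad \nt_T\om=-\om.
$$
Since $\chi$ is parallel, $\om|_\cG$ annihilates $T\cG$ as well as
$\pa_\rho$. Hence $\om=O(\rho)$.

Suppose that $\om=O(\rho^k)$ with $1\leq k<m$, and write $\om=Q^k\al$. Then
$$
\al(\pa_\rho)=0,\qquad \al(T)=0,\qquad \nt_T\al=-(2k+1)\al.
$$
By \eqref{Q},
\[
\begin{split}
\Dt\om_A&=(\Dt Q^k)\al_A+4kQ^{k-1}\nt_T\al_A+Q^k\Dt\al_A\\
&=2k(n-2-2k)Q^{k-1}\al_A+O(\rho^k),
\end{split}
\]
and, because $\al(T)=0$,
$$
\nt_A\nt^B\om_B=\nt_A\big(Q^k\nt^B\al_B\big)
=2kQ^{k-1}T_A\nt^B\al_B+O(\rho^k).
$$
The right-hand side of \eqref{B} is $O(\rho^k)$ since $k+1\leq m$. Dividing
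\eqref{B} by $2kQ^{k-1}$ therefore gives
\begin{equation}\label{key}
(n-2-2k)\,\al_A=T_A\nt^B\al_B\qquad\text{on }\cG.
\end{equation}
The factor $n-2-2k$ is nonzero, as either $n$ is odd or $k<n/2-1$. So
$\al|_\cG$ annihilates $T\cG$. It also annihilates $\pa_\rho$, so it is zero
and $\om=O(\rho^{k+1})$. By induction, $\om=O(\rho^m)$.

If $(M,c)$ and $\gt$ are real-analytic, then so are $\chi$ and $\ct$, both
being obtained by parallel transport for a real-analytic connection. For $n$
odd, $\om$ is then real-analytic on each of our intervals and vanishes to
infinite order at $\rho=0$, so $\om=0$.
\stopthm

The same proof gives the two supplements to Theorem~\ref{main} in \S3 of
\cite{GW}. Suppose that $\ct'$ is any extension with $\nt\ct'=O(\rho^k)$.
Integrating $\nt_{\pa_\rho}(\ct'-\ct)=O(\rho^k)$ along the lines shows that
$\ct'-\ct=O(\rho^{k+1})$, which is the uniqueness statement. In particular
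$\om=O(\rho^k)$. Now let $n$ be even and $\Ric(\gt)=O(\rho^\infty)$. If such
a $\ct'$ exists with $k=n/2$, the induction can be restarted beyond the only
zero of $n-2-2k$, and we obtain $\nt\ct=O(\rho^\infty)$.

\section{Holonomy $G_2$}\label{holonomy}

We first collect the standard facts that we use about generic 2-plane
fields. None of them involves the ambient metric.

The group $G_2$ is the stabilizer in $GL(7,\R)$ of a 3-form $\varphi$. It is
connected and preserves a metric of signature $(3,4)$; see \cite{Br}. Let
$\fg$ be its Lie algebra and $P$ the stabilizer of a null ray $\R_+e_0$.
There is a grading $\fg=\fg_{-3}\oplus\cdots\oplus\fg_3$ such that $P$ has
Lie algebra $\fg^0$, where $\fg^i=\bigoplus_{j\geq i}\fg_j$. The subalgebra
$\fs=[\fg_0,\fg_0]$ is isomorphic to $\mathfrak{sl}(2,\R)$. The following
can be read off from the roots of $\fg$ and the weights of $\R^7$ (cf.
\cite{CS}, \S\S3.1.2 and 4.3.2, and \cite{HS}).
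\begin{enumerate}
\item[(a)] $\fg_{-1}$ and $\fg_1$ are irreducible 2-dimensional
$\fs$-modules, and together they generate $\fg$. If $i>0$, no nonzero element
of $\fg_i$ commutes with $\fg_{-1}$.
\item[(b)] The annihilator of $e_0$ in $\fg$ is $\fs\oplus\fg^1$, and $\R^7$
has a $\fg^0$-invariant filtration with quotients of dimensions $1,2,1,2,1$.
\end{enumerate}

Cartan \cite{C} associated to $\cD$ a principal $P$-bundle with a
$\fg$-valued Cartan connection. The associated bundle with fiber $\R^7$,
with its induced connection, is $(\cT,\nabla)$ for Nurowski's conformal
structure (\cite{N}, \cite{HS}). In particular, $\varphi$ defines a parallel
section $\chi$ of $\Lambda^3\cT^*$. A local section of the principal bundle
trivializes $\cT$ so that $\R e_0$ is the line spanned by $T$ and
$\nabla=d+\theta$ with $\theta$ a $\fg$-valued 1-form. This form maps $\cD$
into $\fg^{-1}$, and its $\fg_{-1}$ component identifies $\cD_x$ with
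$\fg_{-1}$.

Let $\Omega$ be the curvature of $\nabla$. A metric in the conformal class
gives a splitting $\cT\cong\R\oplus TM\oplus\R$, with first summand spanned
by $T$, in which (\cite{BEG})
\begin{equation}\label{curvL}
\Omega_{kl}(u,v,\lambda)
=\big(C_{jkl}v^j,\;-L(v,\lambda)^j{}_{kl},\;0\big).
\end{equation}
So $\Omega$ annihilates $e_0$, and by (b) its values lie in
$\fs\oplus\fg^1$. Its $\fs$ component $\Omega_0$ acts on
$\cD\cong\fg_{-1}$. Cartan's quartic is the part of $\Omega_0$ given by
\begin{equation}\label{curvA}
A(X_1,X_2,X_3,X_4)=\epsilon\big(\Omega_0(\tau X_1,X_2)X_3,X_4\big),
\end{equation}
where the area form $\epsilon$ on $\cD$ and the linear map
$\tau:\cD\rightarrow TM$ are determined by the local section. This is how
$A$ appears in the structure equations of \cite{C} and \cite{N}, which are
reproduced in the appendix of \cite{GW}. The precise form of $\tau$ will not
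matter.

\bigskip
\noindent
{\it Proof of Theorem~\ref{contained}.}
We argue as in \cite{GW}. Theorem~\ref{main} extends $\chi$ to a parallel
tensor near $\cG$. The holonomy group at $z\in\cG$ therefore fixes $\chi_z$,
whose stabilizer is $G_2$.
\stopthm

The hypotheses of Theorem~\ref{equal} are used only through the next lemma.

\begin{lemma}\label{curvalg}
Let $\fc\subset\fs\oplus\fg^1$ be the Lie algebra generated by the values of
$\Omega$ at $x$. If $A_x$ is 2-nondegenerate and $\rank L_x\geq 5$, then the
projection $\fc\rightarrow\fs$ is surjective and $\fc\cap\fg^1\neq 0$.
\end{lemma}
\begin{proof}
The projection is a homomorphism. If it is not surjective, its image has
dimension at most 2, so is solvable and has a common eigenvector
$X\in\cD_x\otimes\C$. Then $A(\cdot,\cdot,X,X)=0$ by \eqref{curvA}, and the
same holds for $\overline{X}$. By 2-nondegeneracy $X$ is not a multiple of a
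real vector, so $X$, $\overline{X}$ is a basis. Any list of four basis
vectors contains a repetition, so $A_x=0$, a contradiction.

If $\fc\cap\fg^1=0$, then $\fc\cong\mathfrak{sl}(2,\R)$. By (b) and complete
reducibility, $\fc$ annihilates a 3-dimensional subspace of $\cT_x$. Now
\eqref{curvL} gives $\dim\ker L_x\geq 2$, contradicting $\rank L_x\geq 5$.
\end{proof}

To finish we differentiate sections of the filtered holonomy bundle at a
point where the ranks are constant. This device was used for symmetry
algebras by Kruglikov-The \cite{KT}, and for conformal holonomy by
Leistner-Lischewski \cite{LL} and Hammerl \cite{H2}.

\bigskip
\noindent
{\it Proof of Theorem~\ref{equal}.}
The holonomy algebras $\fh_x$ of $(\cT,\nabla)$ form a parallel subbundle
$\fh\subset\End\cT$ which contains the values of $\Omega$. In our
trivializations $\fh_x\subset\fg$, since $\chi$ is parallel. A metric in the
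conformal class lifts loops in $M$ to loops in $\cG$, so the holonomy group
of $\nabla$ is contained in $\Hol(\gt)$. By Theorem~\ref{contained} and the
connectedness of $G_2$, it is enough to find one point at which $\fh_x=\fg$.

The set where $\rank L\geq 5$ is open, and it is dense by analyticity. The
set where $A$ is 2-nondegenerate is open and nonempty. Trivialize $\cT$ over
a nonempty open subset of their intersection, and choose $x$ in this subset
to minimize $\sum_{i=-3}^3\dim(\fh_x\cap\fg^i)$. Each summand is upper
semicontinuous, hence constant near $x$. So each $\fh\cap\fg^i$ is a smooth
bundle near $x$.

Let $\fk_i\subset\fg_i$ be the projection of $\fh_x\cap\fg^i$. Then
$\fk=\bigoplus\fk_i$ is a subalgebra of $\fg$ with $\dim\fk=\dim\fh_x$. Since
$\fc\subset\fh_x$, Lemma~\ref{curvalg} shows that $\fs\subset\fk_0$ and that
$\fk_i\neq0$ for some $i>0$. If $K$ is a local section of $\fh\cap\fg^i$ and
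$X\in\cD_x$, then
$$
\nabla_XK=dK(X)+[\theta(X),K(x)]
$$
lies in $\fh_x\cap\fg^{i-1}$. As $dK(X)\in\fg^i$, its $\fg_{i-1}$ component
is $[\theta(X)_{-1},K(x)_i]$. Thus
\begin{equation}\label{lower}
[\fg_{-1},\fk_i]\subset\fk_{i-1}.
\end{equation}
Taking $i=0$ gives $\fg_{-1}=[\fg_{-1},\fs]\subset\fk$. By \eqref{lower} and
(a), the least $i>0$ with $\fk_i\neq 0$ is $i=1$, and $\fk_1=\fg_1$ because
$\fk_1$ is an $\fs$-module. Since $\fg_{-1}$ and $\fg_1$ generate $\fg$, we
conclude that $\fk=\fg$, and so $\fh_x=\fg$.
\stopthm

\begin{thebibliography}{GJMS}

\bibitem[BEG]{BEG} T. N. Bailey, M. G. Eastwood and A. R. Gover, {\it
Thomas's structure bundle for conformal, projective and related structures},
Rocky Mountain J. Math. {\bf 24} (1994), 1191--1217.

\bibitem[BG]{BG} T. Branson and A. R. Gover, {\it Conformally invariant
operators, differential forms, cohomology and a generalisation of
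Q-curvature}, Comm. P. D. E. {\bf 30} (2005), 1611--1669.

\bibitem[Br]{Br} R. Bryant, {\it Metrics with exceptional holonomy},
Ann. Math. {\bf 126} (1987), 525--576.

\bibitem[\v{C}G]{CG} A. \v{C}ap and A. R. Gover, {\it Standard tractors and
the conformal ambient metric construction}, Ann. Global Anal. Geom. {\bf 24}
(2003), 231--259.

\bibitem[\v{C}GGH]{CGGH} A. \v{C}ap, A. R. Gover, C. R. Graham and
M. Hammerl, {\it Conformal holonomy equals ambient holonomy}, Pacific
J. Math. {\bf 285} (2016), 303--318, {\tt arXiv:1504.00914}.

\bibitem[\v{C}S]{CS} A. \v{C}ap and J. Slov\'ak, {\it Parabolic Geometries I:
Background and General Theory}, Amer. Math. Soc., 2009.

\bibitem[C]{C} \'E. Cartan, {\it Les syst\`emes de Pfaff \`a cinq variables et
les \'equations aux d\'eriv\'ees partielles du second ordre}, Ann. Sci.
\'Ecole Norm. Sup. {\bf 27} (1910), 109--192.

\bibitem[FG]{FG} C. Fefferman and C. R. Graham, {\it The Ambient Metric},
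Ann. of Math. Studies {\bf 178}, Princeton University Press, 2012.

\bibitem[Go]{Go} A. R. Gover, {\it Almost Einstein and Poincar\'e-Einstein
manifolds in Riemannian signature}, J. Geom. Phys. {\bf 60} (2010),
182--204, {\tt arXiv:0803.3510}.

\bibitem[GJMS]{GJMS} C. R. Graham, R. Jenne, L. J. Mason and
G. A. J. Sparling, {\it Conformally invariant powers of the Laplacian, I:
Existence}, J. London Math. Soc. {\bf 46} (1992), 557--565.

\bibitem[GW]{GW} C. R. Graham and T. Willse, {\it Parallel tractor extension
and ambient metrics of holonomy split $G_2$}, J. Differential Geom. {\bf 92}
(2012), {\tt arXiv:1109.3504}.

\bibitem[H1]{H1} M. Hammerl, {\it Ambient metrics with prescribed holonomy},
{\tt arXiv:2612.22578}.

\bibitem[H2]{H2} M. Hammerl, {\it A Berger criterion for conformal holonomy},
{\tt arXiv:2612.22576}.

\bibitem[HS]{HS} M. Hammerl and K. Sagerschnig, {\it Conformal structures
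associated to generic rank 2 distributions on 5-manifolds--characterization
and Killing-field decomposition}, SIGMA {\bf 5} (2009), 081.

\bibitem[KT]{KT} B. Kruglikov and D. The, {\it The gap phenomenon in parabolic
geometries}, J. Reine Angew. Math. {\bf 723} (2017), 153--215,
{\tt arXiv:1303.1307}.

\bibitem[LL]{LL} T. Leistner and A. Lischewski, {\it The ambient obstruction
tensor and conformal holonomy}, Pacific J. Math. {\bf 290} (2017), 403--436,
{\tt arXiv:1511.07214}.

\bibitem[LN]{LN} T. Leistner and P. Nurowski, {\it Conformal structures with
$G_{2(2)}$-ambient metrics}, {\tt arXiv:0904.0186}.

\bibitem[M]{M} V. Moncrief, {\it Spacetime symmetries and linearization
stability of the Einstein equations. I}, J. Math. Phys. {\bf 16} (1975),
493--498.

\bibitem[N]{N} P. Nurowski, {\it Differential equations and conformal
structures}, J. Geom. Phys. {\bf 55} (2005), 19--49.

\bibitem[SW]{SW} K. Sagerschnig and T. Willse, {\it The almost Einstein
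operator for $(2,3,5)$ distributions}, {\tt arXiv:1705.00996}.

\end{thebibliography}
\end{document}
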